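\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The sharp reverse inequality for ordered superorthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cushman, Demeter and Wu proved an $L^4$ reverse square function estimate, with loss $(1+\log N)^2$, for $N$ functions whose nonalternating pairings vanish. We show that the best constant is comparable to $(1+\log N)^{5/6}$. It is comparable to $(1+\log N)^{1/3}$ under their additional cancellation for repeated indices, and to $1+\log N$ for the maximal partial sum. The first bound improves the diameter-free estimate for the light cone in $\R^3$.

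We also answer a question from their paper: if only the nested pairing vanishes, the loss is at least a power of $N$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the exact strength of the ordered superorthogonality introduced by Cushman, Demeter and Wu \cite{CDW}. For $f_1,\ldots,f_N\in L^4(X,\mu)$, write
\[
 F=\sum_{n=1}^Nf_n,\qquad S=\Big(\sum_{n=1}^N|f_n|^2\Big)^{1/2}.
\]
Four indices $i<j<k<l$ can be paired in three ways, which give the integrals
\[
 \int f_if_j\ov{f_kf_l},\qquad \int f_if_l\ov{f_jf_k},\qquad \int f_if_k\ov{f_jf_l}.
\]
We call these pairings \emph{side-by-side}, \emph{nested} and \emph{alternating}. If all three always vanish, the family is superorthogonal of type IV, and Gressman, Pierce, Roos and Yung \cite{GPRY} proved that $\|F\|_4\ll\|S\|_4$. See \cite{Pierce} for a survey of the earlier types.

The hypothesis in \cite{CDW} leaves the alternating pairing free:
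\begin{equation}\label{hyp}
 \int f_if_j\ov{f_kf_l}\,d\mu=\int f_if_l\ov{f_jf_k}\,d\mu=0\qquad(i<j<k<l).
\end{equation}
Let $C(N)$ be the least constant such that $\|F\|_4\le C(N)\|S\|_4$ for all families satisfying \eqref{hyp}, on all measure spaces. By \cite[Theorem 1.1 and Remark 4.4]{CDW},
\[
 (1+\log N)^{1/4}\ll C(N)\ll(1+\log N)^2.
\]
We know of no later improvement of either bound. Our main result closes the gap.

\begin{theorem}\label{thm-main}
For all $N\ge1$, we have $C(N)\asymp(1+\log N)^{5/6}$.
\end{theorem}

Two related constants can be found by the same method. Let $C_0(N)$ be the best constant when, besides \eqref{hyp}, we assume as in \cite[Corollary 2.3]{CDW} that
\begin{equation}\label{hyp2}
 \int|f_i|^2f_j\ov{f_k}\,d\mu=0\qquad\text{for all $i$ and all $j\ne k$}.
\end{equation}
Let $C_*(N)$ be the best constant in $\|\max_m|\sum_{n\le m}f_n|\|_4\le C_*(N)\|S\|_4$ under \eqref{hyp} alone.

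\begin{theorem}\label{thm-variants}
We have $C_0(N)\asymp(1+\log N)^{1/3}$ and $C_*(N)\asymp1+\log N$.
\end{theorem}

It is asked in \cite[Remark 1.2]{CDW} whether the vanishing of the nested pairing already gives a logarithmic bound. Let $C_{\rm nest}(N)$ be the best constant in $\|F\|_4\le C_{\rm nest}(N)\|S\|_4$ when only the second integral in \eqref{hyp} is assumed to vanish.

\begin{theorem}\label{thm-nested}
There is an absolute $c>0$ such that $C_{\rm nest}(N)\gg N^c$.
\end{theorem}

We have not tried to find the best $c$.

\subsection{Application to the light cone}

The next estimate appears in \cite[Corollary 1.3]{CDW} with the exponent $2$.

\begin{corollary}\label{cor-cone}
Let $I_1,\ldots,I_N$ be compact intervals with disjoint interiors and smallest length $w>0$. Let $a>0$, and suppose that $f_n\in L^4(\R^3)$ has Fourier support in
\[
 \{(r,rt,rt^2+u):r\ge a,\ t\in I_n,\ |u|\le rw^2\}.
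\]
Then $\|F\|_4\ll(1+\log N)^{5/6}\|S\|_4$.
\end{corollary}

\begin{proof}
By \cite[Lemma 3.1]{CDW}, functions with these supports satisfy \eqref{hyp} if the intervals are listed in increasing order and have gaps of at least $2w$. This applies to each residue class modulo $3$. Use Theorem \ref{thm-main} on the three classes.
\end{proof}

We do not know the optimal exponent in Corollary \ref{cor-cone}. For equal widths and $1\le r\le2$, the setting of Guth--Wang--Zhang \cite{GWZ}, it is $1/4$ by \cite[Theorem 1.4]{CDW}. Theorem \ref{thm-variants} shows that this exponent cannot be deduced from \eqref{hyp} and \eqref{hyp2} alone.

\subsection{Motivation and organization}

The starting point is the quartic identity of \cite{CDW} for $\im\sum_{i<j}f_i\ov{f_j}$. Up to a constant factor, this sum is the signed area of the polygon with steps $f_n$. In Section \ref{sec-upper} we combine that identity with Rademacher--Menshov chaining to bound the area by $\log N$. We then expand $|F|^4$ along a dyadic tree. This replaces the two uses of the Hilbert transform in \cite{CDW}.

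The lower bounds are proved by duality. An inequality with constant $D^{1/4}$ yields a nonnegative quartic form with coefficients $O(D)$ and no alternating terms. We show that such a form must be small at some vector of sum $1$. Section \ref{sec-dual} gains a factor $(\log N)^{-2}$, using a periodic version of the Hilbert matrix from the classical examples of Menshov type (see \cite{KS}). Section \ref{sec-lower} gains a further $(\log N)^{-4/3}$ by testing on $1/|x|$. Note that $2+\frac43=4\cdot\frac56$. Section \ref{sec-nested} shows that the first mechanism can be iterated when only the nested pairing vanishes.

The symbols $\ll$ and $\asymp$ involve absolute constants. All four best constants lie between $1$ and $\sqrt N$, so we may assume that $N$ is large.

\section{Proof of the upper bounds}\label{sec-upper}

Assume \eqref{hyp}. After adding zeros and rescaling, $N=2^L$ and $\|S\|_4=1$. For an interval $J$ of indices, let $F_{<J}$, $F_J$ and $F_{>J}$ be the sums of the $f_n$ to the left of $J$, in $J$, and to the right of $J$. Put
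\[
 Y_J=F_{<J}-F_{>J},\qquad U_J=\sum_{i<j,\ i,j\in J}f_i\ov{f_j},\qquad U=U_{[1,N]}.
\]
Define
\[
 H(a,b)=\sum_{i,j}\sgn(j-i)\,a_i\ov{b_j}f_i\ov{f_j},
\]
\[
 \sB=\sup_{a,b}\|H(a,b)\|_2,\qquad
 \sM=\sup_a\Big\|\max_m\Big|\sum_{n\le m}a_nf_n\Big|\Big\|_4,
\]
where $a,b$ range over sequences bounded by $1$. Both quantities are finite. Multiplying the family by such a sequence preserves \eqref{hyp} and \eqref{hyp2}, and does not increase $S$, $\sB$ or $\sM$.

\subsection{The area and the maximal function}

The first lemma is essentially contained in \cite[Section 2]{CDW}.

\begin{lemma}\label{lem-area}
We have $\sB\ll\sM$. If \eqref{hyp2} holds, then $\sB\ll1$.
\end{lemma}

\begin{proof}
Let $t_{ij}=\im(f_i\ov{f_j})$. For $i<j<k<l$,
\[
 t_{ij}t_{kl}+t_{ik}t_{jl}+t_{il}t_{jk}=\re\big(f_if_l\ov{f_jf_k}-f_if_j\ov{f_kf_l}\big),
\]
which has integral zero. So only pairs with a common index contribute to $\|\im U\|_2^2$, and
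\[
 \|\im U\|_2^2=\sum_i\|\im(\ov{f_i}Y_{\{i\}})\|_2^2-\sum_{i<j}\|t_{ij}\|_2^2\le\int\sum_i|f_i|^2|Y_{\{i\}}|^2.
\]
The right side is $O(\sM^2)$ by H\"older's inequality, and is at most $1$ under \eqref{hyp2}. Since $H(1,1)=2\ii\im U$, applying this to $(a_nf_n)$ bounds $H(a,a)$. Polarization gives the result.
\end{proof}

There are $L$ generations of dyadic intervals of length at least $2$. For such an interval $J$, with left and right halves $J_-$ and $J_+$, write $u_J=F_{J_-}$ and $v_J=F_{J_+}$.

\begin{lemma}\label{lem-dyadic}
For each generation $\cJ$,
\begin{gather}
 \Big\|\sum_{J\in\cJ}|u_Jv_J|\Big\|_2\le\sB,\label{d1}\\
 \sum_{J\in\cJ}\int(|u_J|^2+|v_J|^2)|Y_J|^2\le4\sB^2,\label{d2}\\
 \sum_{J\in\cJ}\|\im U_J\|_2^2\le\sB^2.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Let $a$ be an independent random sign on each left half and zero elsewhere, and define $b$ independently on the right halves. Then
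\[
 \E|H(a,b)|^2=\sum_J|u_J|^2\sum_J|v_J|^2\ge\Big(\sum_J|u_Jv_J|\Big)^2,
\]
which proves \eqref{d1}.

Let $H_\cJ$ be the part of $H$ in which $i,j$ belong to the same $J\in\cJ$. If $\eta$ is an independent random sign on each $J$, then $H_\cJ(a,b)=\E H(\eta a,\eta b)$. Hence $\|H_\cJ(a,b)\|_2\le\sB$. When $a$ is a sign on each half,
\[
 H_\cJ(a,1)-H(a,1)=\sum_J(\pm u_J\pm v_J)\ov{Y_J}.
\]
Averaging the squared norm over the signs gives \eqref{d2}. Similarly, \eqref{d3} follows from $H_\cJ(\eta,1)=2\ii\sum_J\eta_J\im U_J$.
\end{proof}

\begin{proposition}\label{prop-max}
We have $\sM\ll L$ and $\sB\ll L$.
\end{proposition}

\begin{proof}
Let $y_m=\sum_{n\le m}f_n-\sum_{n>m}f_n$. If $J=(m,m']$ is dyadic with midpoint $m''$, then
\[
 |y_{m''}|^2-|y_m|^2=4\re\big(u_J\ov{(Y_J-v_J)}\big).
\]
Every $m<N$ is reached from $0$ by at most one such step in each generation. Also $|y_0|=|y_N|=|F|$, and $|F|^2=S^2+2\re\sum_Ju_J\ov{v_J}$, summed over all generations. Therefore
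\[
 \max_m|y_m|^2\le S^2+\sum_{\cJ}\Big[6\sum_{J\in\cJ}|u_Jv_J|+4\Big(\sum_{J\in\cJ}|u_JY_J|^2\Big)^{1/2}\Big].
\]
The partial sums are $(y_m+y_N)/2$. Taking $L^2$ norms, for every family $(a_nf_n)$, we get $\sM^2\le1+14L\sB$. Now use $\sB\ll\sM$.
\end{proof}

\subsection{A dyadic expansion of the fourth power}

\begin{proposition}\label{prop-fourth}
We have
\[
 \|F\|_4^4\ll1+\|F\|_4^2+L\big(\sB+\sB^2+\sB^{3/2}\|F\|_4\big).
\]
\end{proposition}

\begin{proof}
Expand $|F|^4=|F_J+(F-F_J)|^4$, and let $\Psi(J)$ be the sum of the terms of degree at least two in $F_J,\ov{F_J}$. Thus $\Psi([1,N])=|F|^4$, while
\[
 \sum_i\int|\Psi(\{i\})|\ll\sum_i\int|f_i|^2(|F|^2+|f_i|^2)\le\|F\|_4^2+1.
\]
Fix a dyadic $J$, and write $u=u_J$, $v=v_J$, $z=F-F_J$. Consider a term of $|u+v+z|^4$ with degrees $(\alpha,\beta,\gamma)$ in $(u,v,z)$. It occurs in $\Psi(J)-\Psi(J_-)-\Psi(J_+)$ with weight $1_{\alpha+\beta\ge2}-1_{\alpha\ge2}-1_{\beta\ge2}$. This weight is $1$ for $(1,1,2)$, $-1$ for $(2,2,0)$, and zero otherwise. The terms of type $(2,2,0)$ add up to $4|uv|^2+2\re(u^2\ov v^2)\ge0$. Hence
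\begin{equation}\label{increment}
 \Psi(J)-\Psi(J_-)-\Psi(J_+)\le4\re(uv\ov z^2)+8|z|^2\re(u\ov v).
\end{equation}

By \eqref{hyp}, $\int uv\ov z^2=\int uv\sum_{k\notin J}\ov{f_k}^2$. For the second term, order the complement of $J$ cyclically, beginning immediately to the right of $J$. Let $U'$ be the sum of $f_k\ov{f_l}$ over the pairs in this complement with $k$ before $l$. Then $|z|^2=\sum_{k\notin J}|f_k|^2+2\re U'$. No term of $u\ov v\,\ov{U'}$ is alternating, so its integral vanishes, and
\[
 \int\re(u\ov v)\re U'=-\int\im(u\ov v)\im U'.
\]
Moreover,
\[
 U-U_J-U'=F_{<J}\ov{F_J}+F_J\ov{F_{>J}}+F_{<J}\ov{F_{>J}}-F_{>J}\ov{F_{<J}},
\]
and taking imaginary parts gives $\im U'=\im U-\im U_J-\im(Y_J\ov F)$.

Consequently, the integral of the right side of \eqref{increment}, summed over one generation, is
\[
 \ll\int\sum_{J\in\cJ}|u_Jv_J|\big(S^2+|\im U|+|\im U_J|+|Y_J||F|\big).
\]
The first three terms contribute $O(\sB+\sB^2)$, by \eqref{d1} and \eqref{d3}. By H\"older's inequality, \eqref{d1} and \eqref{d2}, the last contributes at most
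\[
 \|F\|_4\Big\|\sum_J|u_Jv_J|\Big\|_2^{1/2}\Big(\int\sum_J|u_Jv_J||Y_J|^2\Big)^{1/2}\ll\|F\|_4\sB^{3/2}.
\]
Sum over the $L$ generations.
\end{proof}

With $\sB\ll L$, Proposition \ref{prop-fourth} gives $\|F\|_4^4\ll L^3+L^{5/2}\|F\|_4$, so $\|F\|_4\ll L^{5/6}$. With $\sB\ll1$, it gives $\|F\|_4\ll L^{1/3}$. Together with Proposition \ref{prop-max}, this proves all the upper bounds.

\section{Duality and the cosecant family}\label{sec-dual}

\subsection{Admissible forms}

An \emph{admissible form} is a nonnegative expression
\[
 P(f)=\sum_{i,j,k,l}p(i,j;k,l)f_if_j\ov{f_kf_l}
\]
on finitely supported sequences $f:\Z\to\mathbb C$, with the following properties. The coefficients are real and bounded. They are invariant under translations, under $i\leftrightarrow j$, and under exchanging the two pairs. Finally, $p(i,j;k,l)=0$ whenever the four indices are distinct and the two pairs alternate. Put $\|P\|=\sup|p|$.

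For kernels $K,K'$, define the symmetric bilinear form
\[
 \ip K{K'}=\sum p(i,j;k,l)K(i,k)K'(j,l).
\]
It satisfies $|\ip K{K'}|\le\|P\|\|K\|_1\|K'\|_1$, and is unchanged if both kernels are transposed or both are translated. If $\omega$ is a uniformly random $m$-th root of unity, $m\ge3$, then
\begin{equation}\label{phase}
 \E P(f+\omega g)=P(f)+P(g)+4\ip{f\otimes\ov f}{g\otimes\ov g}.
\end{equation}
If $K$ is positive semidefinite and $\xi$ is a circular complex Gaussian vector with covariance $K$, then
\begin{equation}\label{gauss}
 0\le\E P(f+\xi)=P(f)+4\ip K{f\otimes\ov f}+2\ip KK.
\end{equation}
We also have
\begin{equation}\label{diag}
 \|P\|\ll\sup_{i,j}|p(i,j;i,j)|.
\end{equation}
Indeed, let $\xi$ be a standard Gaussian vector on any four indices. Then $\E|P(\xi)|$ is a norm on the finite-dimensional space of forms in those variables. By positivity it equals $2\sum_{i,j}p(i,j;i,j)$, summed over those indices.

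Say that $P$ has \emph{range} $M$ if $P(f)\ge\frac12|\sum f|^4$ for every $f$ supported on at most $M$ consecutive integers.

\begin{lemma}\label{lem-dual}
Let $D$ be one of $C(N)^4$, $C_0(N)^4$, $C_{\rm nest}(N)^4$. There is an admissible form of range $N/2$ with $\|P\|\ll D$. In the first case, a coefficient with a repeated index vanishes unless $\{i,j\}=\{k,l\}$. In the third case, the side-by-side coefficients vanish.
\end{lemma}

\begin{proof}
Let $\Pi(f)$ list the monomials in $f\in\mathbb C^N$ whose integrals are assumed to vanish. The convex hull of
\[
 \{(|F|^4,\Pi(f)):S=1\}
\]
is compact. Its points arise from families on finite probability spaces, so it misses the ray $\{(t,0):t\ge2D\}$. Strict separation gives $\tau\ge0$ and a real linear function $R$ of $\Pi(f)$ such that $\tau|F|^4-R(f)<2D\tau$ when $S=1$. Testing a coordinate vector shows that $\tau>0$, and we normalize $\tau=1$. By homogeneity,
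\[
 Q(f):=2DS^4+R(f)\ge|F|^4.
\]
Averaging over $f\mapsto\ov f$ makes the coefficients real. Now take
\[
 P(f)=\frac1N\sum_{t\in\Z}Q\big(f(\cdot+t)|_{[1,N]}\big).
\]
The range and the vanishing properties are immediate, and \eqref{diag} gives $\|P\|\ll D$.
\end{proof}

A \emph{substitution of length $T$} is a random vector $\phi\in\mathbb C^T$ with finite fourth moments, with conjugation-invariant law, and with $\E\sum\phi=1$. Place independent copies $\phi^{(y)}$ on the blocks $yT+\{1,\ldots,T\}$, and set
\[
 P^\phi(f)=\E P\Big(\sum_yf_y\phi^{(y)}\Big).
\]
The blocks are ordered, so $P^\phi$ is admissible, and its side-by-side coefficients vanish if those of $P$ do. By Jensen's inequality, if $P$ has range $M$, then $P^\phi$ has range $M/T$.

\subsection{The cosecant family}

For $n\ge3$ and $1\le j\le n$, put
\[
 c_j(x)=\frac1{n\sin(\pi(j-x)/n)}.
\]
Sums and averages in $x$ are over $\{\frac12,\frac32,\ldots,n-\frac12\}$. The classical formula for sums of squared cosecants gives $\sum_xc_j(x)^2=\sum_jc_j(x)^2=1$. For distinct indices,
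\begin{equation}\label{csc}
 \sum_xc_ic_j=0,\qquad\sum_xc_ic_jc_kc_l=0,\qquad\sum_xc_i^2c_kc_l=c_k(i)c_l(i).
\end{equation}
To see this, note that each product is $n$-periodic and meromorphic in $x$, and tends to zero as $\im x\to\pm\infty$. It is therefore a linear combination of the functions $\cot(\pi(j-x)/n)$, plus $c_k(i)c_l(i)c_i^2$ in the last case. Each cotangent sums to zero by symmetry.

In particular, the $c_j$ satisfy \eqref{hyp} with $S=1$. Since $|\sum_{j<x}c_j(x)|\gg\log n$ for $x\ge n/2$, we obtain $C_*(n)\gg\log n$.

Now define the random vector
\[
 \zeta_j=c_j(x)+\omega1_{j=x+1/2},\qquad1\le j\le n,
\]
where $x$ and $\omega\in\{\ii,-\ii\}$ are independent and uniform. We have $\sum_j|\zeta_j|^2=2$. By \eqref{csc} and $\E\omega=0$,
\begin{equation}\label{zeta}
 \E\zeta_i\zeta_j\ov{\zeta_k\zeta_l}=0\qquad\text{for distinct }i,j,k,l.
\end{equation}

\begin{proposition}\label{prop-first}
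Let $P$ be admissible with $\|P\|\le1$, and suppose that $\E P(\zeta)\le E$, where $E\ge1$. Assume either that $E\ge\log n$, or that $p(i,j;i,l)=0$ for all distinct $i,j,l$. Then there is a substitution $\phi$ of length $n^2$ such that
\[
 \|P^\phi\|\ll E/(\log n)^2.
\]
\end{proposition}

\begin{proof}
For $1\le a<n$, let
\[
 w(a)=\frac1{n\sin(\pi(a+\frac12)/n)}+\frac1{n\sin(\pi(a-\frac12)/n)},
\]
and put $w(0)=2w(1)\ll1$. Using the first identity in \eqref{csc}, we compute
\[
 \E_x\,\zeta\otimes\ov\zeta=\Delta+\omega\Omega,\qquad\Omega(j,k)=\frac1n\sgn(k-j)w(|k-j|),
\]
where $\Delta$ is $2/n$ times the identity.

Let a prime denote translation to a disjoint block. Take a translated copy $\zeta'$ with independent $x'$ and with $\omega'=\pm\omega$. By \eqref{phase} and positivity,
\[
 0\le2E+4\ip\Delta{\Delta'}\mp4\ip\Omega{\Omega'}.
\]
Thus $|\ip\Omega{\Omega'}|\ll E$. If $i\ne k$ lie in one block and $j\ne l$ in the other, then $p(i,j;k,l)=0$ when $k-i$ and $l-j$ have the same sign. Hence, with absolute values taken entrywise,
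\[
 \ip{|\Omega|}{|\Omega'|}=-\ip\Omega{\Omega'}.
\]
Let $K(j,k)=w(|k-j|)/n$. The pairing of the diagonal of $K$ with $|\Omega'|$ is $O(\log n)$, and is zero under the second alternative. In both cases,
\begin{equation}\label{KK}
 |\ip K{K'}|\ll E.
\end{equation}

The matrix $K$ is circulant, since $w(a)=w(n-a)$, and its entries sum to $\rho\asymp\log n$. It is also positive semidefinite. Indeed, the cyclic second differences $w''(a)$ are nonnegative for $a\ne0$, by convexity and the choice of $w(0)$, and
\[
 4\sin^2(\pi b/n)\sum_aw(a)\cos(2\pi ab/n)=\sum_{a\ne0}w''(a)\big(1-\cos(2\pi ab/n)\big)\ge0.
\]

Let $K_1$ be the average of the translates of $K$ to $n$ consecutive blocks. By \eqref{KK}, $|\ip{K_1}{K_1}|\ll E+\rho^2/n\ll E$, and $|\ip{K_1}{K_1'}|\ll E$ for translates by nonzero multiples of $n^2$. Let $\xi$ be circular Gaussian with covariance $K_1$. Its sum $Z$ has variance $\rho$. Put
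\[
 \phi=\frac{\ov Z}{|Z|\,\E|Z|}\,\xi.
\]
This is a substitution. The coefficients of $P^\phi$ at $(y,y;y,y)$ and at $(y,y';y,y')$, $y\ne y'$, are $2\ip{K_1}{K_1}/(\E|Z|)^4$ and $\ip{K_1}{K_1'}/(\E|Z|)^4$. Both are $O(E/\rho^2)$, and \eqref{diag} completes the proof.
\end{proof}

\section{Proof of the logarithmic lower bounds}\label{sec-lower}

The second gain is available for every admissible form.

\begin{proposition}\label{prop-second}
Let $P$ be admissible with $\|P\|\le1$, and let $L\ge1$. There is a sequence $f$, supported on $O(e^{3L})$ consecutive integers, such that $\sum f=1$ and $P(f)\ll L^{-4/3}$.
\end{proposition}

\subsection{Passing to the real line}

Extend the coefficients to $\R^4$ by
\[
 p(x_1,x_2;x_3,x_4)=\int_0^1p(\lfloor x_1+\tau\rfloor,\lfloor x_2+\tau\rfloor;\lfloor x_3+\tau\rfloor,\lfloor x_4+\tau\rfloor)\,d\tau.
\]
Define $P(f)$ and $\ip K{K'}$ for compactly supported finite measures by integration. Then $P(f)$ is the average over $\tau$ of the original form at the \emph{discretization} of $f$, meaning its image under $x\mapsto\lfloor x+\tau\rfloor$.

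The new coefficients are bounded by $1$, have the same symmetries, and are invariant under real translations. Identity \eqref{phase} persists. So does the nonnegativity of the right side of \eqref{gauss}, whenever $\iint\varphi(x)\ov{\varphi(x')}\,dK\ge0$ for all bounded Borel $\varphi$. We call a form with these properties a \emph{form of resolution $r$} if $p$ vanishes on alternating quadruples whose points are at least $r$ apart. The extension above has resolution $1$. If $h$ is a probability density on $[-R,R]$, then $f\mapsto P(h*f)$ has resolution $r+2R$.

Let $\delta$ be the unit mass at $0$. For a compact interval $W$, put
\[
 g_W(x)=\frac{1_W(\log|x|)}{|x|},\qquad v_W(x)=\frac{1_W(\log|x|)}x.
\]
Both functions have $L^1$ norm $2|W|$ and total variation at most $4e^{-\inf W}$. In particular,
\begin{equation}\label{shift}
 \|g_W(\cdot+x)-g_W\|_1,\ \|v_W(\cdot+x)-v_W\|_1\le4|x|e^{-\inf W}.
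\end{equation}

\subsection{Interaction between two ranges of scales}

The trivial bound for the pairing in the next lemma is $4\ell^2$.

\begin{lemma}\label{lem-cross}
Let $\lambda\ge\ell\ge1$ and $s\ge s_0+\lambda$. Put $h=g_{[s_0,s_0+\lambda]}/(2\lambda)$ and $W=[s,s+\ell]$, and let $P$ have resolution $r\le3e^{s_0}$. For $m=1,2,4,\ldots$, suppose that $\kappa(m)\ge1$ satisfies
\begin{equation}\label{kappa}
 P(g_{W'})\le\kappa(m)^4,\qquad\ip{\delta\otimes\delta}{g_{W'}\otimes g_{W'}}\le\kappa(m)^2
\end{equation}
for all intervals $W'\subset W$ with $|W'|\le m$. Then
\begin{equation}\label{cross}
 |\ip{h\otimes h}{g_W\otimes g_W}|\ll\ell^{2/3}+\sum_{m\le2\ell}\kappa(m)\sqrt{\ell/m}.
\end{equation}
In particular, since $\kappa(m)=2m$ is always allowed,
\begin{equation}\label{cross-easy}
 |\ip{h\otimes h}{g_W\otimes g_W}|\ll\ell.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to antisymmetric kernels.}
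Let $u=h*h$ and $\tilde u=\sgn\cdot\,u$. These are supported in $[-2e^s,2e^s]$, and
\[
 \int|x|h(x)\,dx\le e^s/\lambda,\qquad\|u\|_\infty\le e^{-s_0}/\lambda^2.
\]
Translate the first variable of $h\otimes h$ to the origin. By \eqref{shift},
\[
 \ip{h\otimes h}{g_W\otimes g_W}=\iiint p(0,k;a,l)u(a)g_W(k)g_W(l)\,da\,dk\,dl+O(\ell/\lambda).
\]
The regions $|a|<r$, $|k-l|<r$ and $\min(|k|,|l|)<|a|+r$ have weighted measure $O(\ell^2/\lambda^2)$, $O(re^{-s})$ and $O(\ell/\lambda)$, respectively. Each of these is $O(1)$. Outside them, the pairs $\{0,k\}$ and $\{a,l\}$ alternate exactly when $\sgn(a)\sgn(l-k)\sgn(kl)=1$. We may therefore insert the negative of this sign, obtaining
\[
 \ip{h\otimes h}{g_W\otimes g_W}=-\ip{\delta\otimes\tilde u}{\sgn(l-k)v_W(k)v_W(l)}+O(1).
\]

For intervals $V,W'\subset W$, define
\[
 \Omega=\tfrac12(\delta\otimes\tilde u-\tilde u\otimes\delta),\qquad
 Z_{V,W'}(k,l)=g_{W'}(l-k)\big(v_V(k)-v_V(l)\big),
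\]
and $\Theta(V,W')=\ip\Omega{Z_{V,W'}}$. Since
\[
 \frac{\sgn(l-k)}{kl}=\frac1{|l-k|}\Big(\frac1k-\frac1l\Big),
\]
the kernels $\sgn(l-k)v_W(k)v_W(l)$ and $Z_{W,W}$ differ only where exactly two of $\log|k|$, $\log|l|$, $\log|l-k|$ lie in $W$. By linear changes of variables, their $L^1$ distance is at most
\[
 3\iint_{\log|k-l|\notin W}g_W(k)g_W(l)\,dk\,dl
 \ll e^s\|g_W\|_2^2+\iint_{\substack{0<x,y<1\\x+y>1}}\frac{dx\,dy}{xy}\ll1.
\]
Against an antisymmetric kernel, $\delta\otimes\tilde u$ may be replaced by $\Omega$. Thus
\begin{equation}\label{theta}
 \ip{h\otimes h}{g_W\otimes g_W}=-\Theta(W,W)+O(1).
\end{equation}

\smallskip
\emph{Step 2: a Gaussian test.}
Let $|V|,|W'|\le m\le2\ell$. Define
\[
 \Omega_V=\int v_V(y)\,\Omega(\cdot-y,\cdot-y)\,dy.
\]
This kernel has density $\frac12(v_V(x)+v_V(x'))\tilde u(x'-x)$. Translation invariance and the oddness of $v_V$ give
\begin{equation}\label{link}
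 \ip{\Omega_V}{\delta\otimes g_{W'}-g_{W'}\otimes\delta}=-\Theta(V,W').
\end{equation}

We claim that convolution with $\tilde u$ has norm $O(1/\lambda)$ on $L^2$. Its multiplier is
\[
 \iint h(x)h(x')\sgn(x'-x)e^{-\ii t(x'-x)}\,dx\,dx'.
\]
On $|x'|>|x|$ the sign equals $\sgn(x')$. The integral in $x'$ is then $O(1/\lambda)$, because the integrals of $\sin(tx')/x'$ over intervals are uniformly bounded. The other region is symmetric, which proves the claim.

Apply the claim on intervals of length $e^s$, using the support of $\tilde u$. We find that
\[
 \Big|\iint\varphi(x)\ov{\varphi(x')}\,d\Omega_V\Big|\le\int\sigma|\varphi|^2,\qquad
 \sigma(x)=\frac C\lambda\sup_{|y-x|\le3e^s}|v_V(y)|,
\]
for a suitable absolute $C$. So if $\Sigma=\int\sigma(x)\,\delta_x\otimes\delta_x\,dx$, then $\Sigma+\ii t\Omega_V$ is positive semidefinite for $-1\le t\le1$. The function $\lambda\sigma$ is $O(\min(e^{-\inf V},1/|x|))$ and vanishes for $|x|>4e^{\sup V}$. Hence
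\[
 \|\Sigma\|_1\ll m/\lambda,\qquad\int|x|\sigma(x)\,dx\ll e^{\sup V}/\lambda.
\]

Suppose that $\sup V\le\inf W'$, and put $\kappa=\kappa(m)$. By \eqref{kappa} and \eqref{shift},
\begin{equation}\label{secondary}
 \ip\Sigma{g_{W'}\otimes g_{W'}}\le C\kappa^2m/\lambda.
\end{equation}
If $m=1$, then \eqref{kappa} and \eqref{secondary} hold trivially with $\kappa=2$, for any relative position of $V$ and $W'$.

In either situation, put $\alpha=\sqrt{\ell/m}$, so that $\alpha m/\lambda\ll1$. Apply \eqref{gauss} to
\[
 f=\omega\delta+\kappa^{-1}g_{W'},\qquad K=\alpha\big(\Sigma\pm\ii(\im\omega)\Omega_V\big),
\]
and average over $\omega\in\{\pm1,\pm\ii\}$. By \eqref{phase} and \eqref{link}, the three terms satisfy
\begin{align*}
 \E P(f)&\le6,\\
 4\E\ip K{f\otimes\ov f}&=4\alpha\ip\Sigma{\delta\otimes\delta+\kappa^{-2}g_{W'}\otimes g_{W'}}\pm2\alpha\kappa^{-1}\Theta(V,W'),\\
 2\E\ip KK&=2\alpha^2\ip\Sigma\Sigma-\alpha^2\ip{\Omega_V}{\Omega_V}.
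\end{align*}
The terms containing $\Sigma$ are bounded above by an absolute constant. Using both signs, we conclude that
\begin{equation}\label{test}
 2\alpha\kappa^{-1}|\Theta(V,W')|\le C-\alpha^2\ip{\Omega_V}{\Omega_V}.
\end{equation}

\smallskip
\emph{Step 3: averaging over scales.}
Let $V_b=[b-m,b]\cap W$ and $\Lambda(t)=\max(1-|t|,0)$. The last term of \eqref{test} cancels on average, for the same reason as in Calder\'on's reproducing formula:
\begin{equation}\label{calderon}
 \Big|\frac1m\int\ip{\Omega_{V_b}}{\Omega_{V_b}}\,db\Big|\ll1.
\end{equation}
Indeed, $\ip{\Omega_V}{\Omega_V}=\iint v_V(y)v_V(y')q(y'-y)\,dy\,dy'$ for an even function $q$ with $|q|\le1$. The average in \eqref{calderon} therefore equals
\[
 2\iint_{W^2}\Lambda\Big(\frac{\beta'-\beta}m\Big)\big[q(e^{\beta'}-e^\beta)-q(e^{\beta'}+e^\beta)\big]\,d\beta\,d\beta'.
\]
Fix $d=\beta'-\beta>0$. The two terms in brackets are translates of one bounded function of $\beta$, by the amount $\log\frac{e^d+1}{e^d-1}$. Their difference integrates to at most twice this amount over any interval. This bound is integrable over $d>0$, and \eqref{calderon} follows by symmetry.

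Put
\[
 T(m,j)=\frac1m\int\Theta\big(V_b,[b+j,b+j+m]\cap W\big)\,db.
\]
Only $b\in[s,s+\ell+m]$ contribute. Integrating \eqref{test} over this interval and using \eqref{calderon}, we get
\begin{equation}\label{Tbound}
 |T(m,0)|\ll\kappa(m)\sqrt{\ell/m},\qquad|T(1,j)|\ll\sqrt\ell.
\end{equation}
For $j\le-1$, \eqref{shift} shows that the kernel $Z$ occurring in $T(1,j)$ has $L^1$ norm $O(e^j)$. So we also have $|T(1,j)|\ll\ell e^j$.

\smallskip
\emph{Step 4: summation.}
By antisymmetry, $\Theta(V,W')=2\ip\Omega{v_V(k)g_{W'}(l-k)}$. Hence
\[
 \Theta(V,W')=\int_V\int_{W'}\theta(\beta,\gamma)\,d\gamma\,d\beta
\]
for a fixed bounded function $\theta$. With $d=\gamma-\beta$, the quantity $T(m,j)$ is the integral of $\theta$ over $W^2$ against the weight $\Lambda((d-j)/m-1)$. Let $M$ be the power of two in $[\ell,2\ell)$. For $d\le M$,
\[
 1=\sum_{j\le-1}\Lambda(d-j-1)+\frac12\sum_{m=1,2,4,\ldots,M}\Lambda\Big(\frac dm-1\Big)+\frac12\Lambda\Big(\frac dM-1\Big).
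\]
Therefore, by \eqref{Tbound},
\[
 |\Theta(W,W)|\ll\sum_{j\le-1}\min(\sqrt\ell,\ell e^j)+\sum_{m\le M}\kappa(m)\sqrt{\ell/m}.
\]
The first sum is $O(\sqrt\ell\,(1+\log\ell))=O(\ell^{2/3})$. With \eqref{theta}, this proves \eqref{cross}.
\end{proof}

\subsection{The recurrence}

\begin{proof}[Proof of Proposition \ref{prop-second}]
Let $h_0=g_{[0,L]}/(2L)$ and $\widetilde P(f)=P(h_0*f)$. This form has resolution $3e^L$. We denote its bilinear form by $\ip\cdot\cdot_\sim$. All intervals $W$ below lie in $[2L,3L]$.

By \eqref{shift}, $\|h_0*g_W-g_W\|_1\le4e^{-L}$. Hence \eqref{cross-easy}, or the trivial bound if $|W|<1$, gives
\[
 \ip{\delta\otimes\delta}{g_W\otimes g_W}_\sim=\ip{h_0\otimes h_0}{g_W\otimes g_W}+O(1)\le C_1\max(1,|W|)
\]
for an absolute $C_1\ge1$. Define the finite quantity
\[
 X=\sup_W\frac{\widetilde P(g_W)}{\max(1,|W|)^{8/3}}.
\]
Then $\widetilde P$ satisfies \eqref{kappa} with $\kappa(m)=(X+C_1^2)^{1/4}m^{2/3}$.

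Let $|W|=2\ell\ge2$, and let $W_-$ and $W_+$ be the lower and upper halves of $W$. Lemma \ref{lem-cross}, with $\lambda=\ell$ and $h=g_{W_-}/(2\ell)$, gives
\[
 |\ip{g_{W_-}\otimes g_{W_-}}{g_{W_+}\otimes g_{W_+}}_\sim|\ll(X+C_1^2)^{1/4}\ell^{8/3}.
\]
By positivity and \eqref{phase},
\[
 \widetilde P(g_W)\le\sum_{\omega^3=1}\widetilde P(g_{W_-}+\omega g_{W_+})\le\big(6X+C(X+C_1^2)^{1/4}\big)\ell^{8/3}.
\]
Intervals with $|W|<2$ have $\widetilde P(g_W)\ll1$. Consequently,
\[
 X\le6\cdot2^{-8/3}X+C(X+C_1^2)^{1/4}.
\]
Since $6^3<2^8$, it follows that $X\ll1$.

The probability density $h_0*g_{[2L,3L]}/(2L)$ is supported in $|x|\le2e^{3L}$, and $P$ takes a value $O(L^{8/3-4})$ on it. One of its discretizations is the required sequence.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-variants}}

It remains to bound $C_0(N)$ and $C(N)$ from below.

Take the form given by Lemma \ref{lem-dual} for $D=C_0(N)^4$. Apply Proposition \ref{prop-second} to $P/\|P\|$, with $L=\frac14\log N$. The resulting sequence lies within the range of $P$, so
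\[
 \tfrac12\le P(f)\ll C_0(N)^4(\log N)^{-4/3}.
\]

Now take the form for $D=C(N)^4$, and let $n=\lfloor N^{1/8}\rfloor$. By \eqref{zeta} and the vanishing in Lemma \ref{lem-dual}, only terms with $\{i,j\}=\{k,l\}$ contribute to $\E P(\zeta)$. Thus $\E P(\zeta)\le8\|P\|$. Proposition \ref{prop-first}, applied to $P/\|P\|$ with $E=8$, gives a form $P^\phi$ of range at least $N^{3/4}/2$ with
\[
 \|P^\phi\|\ll C(N)^4(\log N)^{-2}.
\]
Proposition \ref{prop-second}, with $L=\frac16\log N$, then yields
\[
 \tfrac12\ll C(N)^4(\log N)^{-2-4/3}.
\]
Hence $C(N)\gg(\log N)^{5/6}$. \qed

\section{Proof of Theorem \ref{thm-nested}}\label{sec-nested}

A substitution creates coefficients with three distinct indices, and in general these prevent a second use of Proposition \ref{prop-first}. They can be controlled when the side-by-side coefficients vanish.

\begin{lemma}\label{lem-contract}
There is an absolute integer $n$ with the following property. Let $P$ be admissible, with vanishing side-by-side coefficients. Then two successive substitutions, of lengths $n^3$ and $n^2$, produce a form of norm at most $\|P\|/2$.
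\end{lemma}

\begin{proof}
Assume that $\|P\|=1$ and that $n$ is large. Put $L=\lceil\log n\rceil$, $T=n^3$ and $h=g_{[0,L]}/(2L)$. Choose a real number $t$ uniformly from $[4n,T-4n]$, and let
\[
 \phi_j=\int_j^{j+1}h(x-t)\,dx,\qquad1\le j\le T.
\]
This is a random probability vector with entries at most $1/L$. Its mean is within $O(n^{-2})$ of the uniform vector in $\ell^1$. The form $P^\phi$ has norm at most $1$, and we write $p'$ for its coefficients. We claim that
\begin{equation}\label{claim}
 \E P^\phi(\zeta)\ll\log n.
\end{equation}
Given this, Proposition \ref{prop-first} produces a form of norm $O(1/\log n)$, and we fix $n$ to make this at most $\frac12$.

Terms with four distinct indices vanish by \eqref{zeta}. Terms with at most two distinct indices contribute $O(\log n)$, because $\|\zeta\|_2\ll1$ and $\|\zeta\|_1\ll\log n$. For $k\ne i$, put $a_{ik}=c_k(i)$ and $b_{ik}=c_k(i-\frac12)$. For distinct $i,k,l$, \eqref{csc} and $\omega^2=-1$ give
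\[
 \E|\zeta_i|^2\zeta_k\ov{\zeta_l}=\frac{a_{ik}a_{il}+b_{ik}b_{il}}n,\qquad
 \E\zeta_i^2\ov{\zeta_k\zeta_l}=\frac{a_{ik}a_{il}-b_{ik}b_{il}}n.
\]
Since $\sum_k|a_{ik}|\ll\log n$ and $\sum_k|a_{ik}-b_{ik}|\ll1$, we obtain
\[
 \E P^\phi(\zeta)=\frac8n\sum_{i,k,l\text{ distinct}}p'(i,k;i,l)a_{ik}a_{il}+O(\log n).
\]

The product $a_{ik}a_{il}$ is negative only when $k$ and $l$ lie on opposite sides of $i$. In that case, each coefficient of $P$ that enters $p'(i,k;i,l)$ is side-by-side or alternating, unless its two indices in block $i$ coincide. Hence $|p'(i,k;i,l)|\le1/L$, and we may replace $a_{ik}a_{il}$ by its absolute value at a cost of $O(\log n)$. Also $\sum_ka_{ik}^2\ll1$. It follows that
\[
 \E P^\phi(\zeta)=\frac8n\sum_i\E\ip{\phi^{(i)}\otimes\phi^{(i)}}{G_i\otimes G_i}+O(\log n),\qquad
 G_i=\sum_{k\ne i}|a_{ik}|\,\E\phi^{(k)}.
\]

Let $W=[\log T,\log(nT)]$. For $1\le d<n$,
\[
 0\le\frac1{n\sin(\pi d/n)}-\frac1{\pi d}\ll\frac1{n-d}.
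\]
So, uniformly in $t$, the $\ell^1$ distance between $G_i$ and the sequence of integrals of $\pi^{-1}g_W(\cdot-iT-t)$ over the intervals $[j,j+1)$ is
\[
 \ll1+\log\frac n{\min(i,n+1-i)}.
\]
This bound has average $O(1)$ in $i$, and both sequences have $\ell^1$ norm $O(\log n)$. As the fractional part of $t$ is uniform, we arrive at
\[
 \E P^\phi(\zeta)=8\pi^{-2}\ip{h\otimes h}{g_W\otimes g_W}+O(\log n),
\]
where the pairing is that of the extension of $P$ to $\R$. Now \eqref{cross-easy} proves \eqref{claim}.
\end{proof}

To finish, take the form given by Lemma \ref{lem-dual} for $D=C_{\rm nest}(N)^4$. Substitutions preserve the vanishing of the side-by-side coefficients. We may therefore apply Lemma \ref{lem-contract} $k$ times, where $k$ is the largest integer with $n^{5k}\le N/2$. The resulting form has range at least $1$ and norm $O(2^{-k}D)$. Evaluating it at a coordinate vector gives $D\gg2^k$. This proves Theorem \ref{thm-nested}, with $c=\log2/(20\log n)$. \qed

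\end{document}
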